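\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{xspace}
\usepackage{framed}
\usepackage{hyperref}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\dom}{\textsc{Dom-Enum}\xspace}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Flip}{Flip}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{property}[thm]{Property}
\newtheorem{fact}[thm]{Fact}

\title[A Simple Algorithm for Dom-Enum in Chordal Graphs]{A Simple Polynomial
Delay Algorithm for Minimal Dominating Sets in Chordal Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Listing the minimal dominating sets of a graph is in general as hard as listing
the minimal transversals of a hypergraph. Kant\'e, Limouzy, Mary, Nourine and
Uno proved that in chordal graphs it can be done with polynomial delay and
polynomial space. We give a short proof of their theorem that relies only on a
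perfect elimination ordering. It yields delay $O(n(n+m))$ and linear space.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

To \emph{enumerate} a family of sets is to output each of its members exactly
once. The \emph{delay} of an enumeration algorithm is the longest time it spends
before the first output, between two consecutive outputs, or after the last one.
The algorithm is \emph{output-polynomial} if its total time is polynomial in the
sizes of the input and the output. It has \emph{polynomial delay}, which is a
stronger requirement, if its delay is polynomial in the size of the input alone.

We consider \dom, the problem of enumerating the minimal dominating sets of a
graph. It has an output-polynomial algorithm if and only if the enumeration of
minimal transversals in hypergraphs has one~\cite{KLMN14}. The latter can be done
in output quasi-polynomial time~\cite{FK96}, and a recent preprint announces a
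quasi-polynomial lower bound under the Exponential Time Hypothesis~\cite{KKW26}.
Much more is possible in particular graph classes. For instance, \dom can be
solved with linear delay in split graphs~\cite{KLMN14} and $P_7$-free chordal
graphs~\cite{DN19}, and with polynomial delay in chordal bipartite
graphs~\cite{CDG25}. For chordal graphs, polynomial delay and polynomial space
were obtained by Kant\'e, Limouzy, Mary, Nourine and Uno~\cite{KLMNU15}. We give
a new proof of their theorem, with the following explicit bounds.

\begin{thm}\label{thm:main}
The minimal dominating sets of a chordal graph with $n$ vertices and $m$ edges
can be enumerated with delay $O(n(n+m))$ and in space $O(n+m)$.
\end{thm}

The proof in~\cite{KLMNU15} is, to our knowledge, the only earlier one. It grows
partial solutions down a clique tree. Its authors show that deciding whether a
partial solution can be completed is NP-complete, even for partial solutions that
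follow the tree. They get around this with antichains of the tree, safe private
neighbors, an auxiliary problem of $(K_1,K_2)$-extensions, and mutually recursive
enumerations.

We avoid the obstacle by moving between complete solutions. The move is the
\emph{flip} of Golovach, Heggernes, Kratsch and Villanger~\cite{GHKV15}. Given a
minimal dominating set $D$ and a vertex $u\in D$ with a neighbor in $D$, they
replace $u$ by a maximal independent set of its private neighbors, and then
delete vertices until the set is minimal again. Repeated flips end in a maximal
independent set, so all solutions can be reached from the maximal independent
sets by undoing flips. Bonamy, Defrain, Micek and Nourine~\cite{BDMN20} obtained
a polynomial space version of the method, in which an arbitrary vertex ordering
selects the flip to perform. The hard part in both papers is to undo a flip. One
has to guess which vertices were added and which were deleted, and there may be
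exponentially many answers.

Our contribution is to show that in a chordal graph there is nothing to guess,
provided that $u$ is selected by a perfect elimination ordering
(Lemma~\ref{lem:flip}). No deletion is then needed, and the added vertices can be
read off from $u$. The rest is standard: it is a reverse search~\cite{AF96},
arranged in levels as in the algorithm of Tsukiyama, Ide, Ariyoshi and
Shirakawa~\cite{TIAS77}. Exchanging a vertex for its private neighbors also
appears in the work of Defrain and Nourine~\cite{DN19} on chordal graphs without
long induced paths.

\medskip
\paragraph*{\bf Summary.}
Section~\ref{sec:prelim} fixes the notation and the vertex ordering.
Section~\ref{sec:flip} contains the key lemma, and Section~\ref{sec:algo} the
algorithm. Two open questions close the paper.

\section{Preliminaries}\label{sec:prelim}

\subsection{General Definitions and Notations}

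Throughout, $G=(V,E)$ is a finite simple graph with $n\ge 1$ vertices and $m$
edges, given by adjacency lists. Time and space are measured on a RAM with words
of $O(\log n)$ bits. We write $N[x]$ for the set consisting of $x$ and its
neighbors, and $N[S]:=\bigcup_{x\in S}N[x]$. A vertex $x$ \emph{dominates} the
vertices of $N[x]$, a set $S$ dominates those of $N[S]$, and $D\subseteq V$ is a
\emph{dominating set} if $N[D]=V$. A set is a \emph{clique} if its vertices are
pairwise adjacent, and \emph{independent} if they are pairwise non-adjacent.
Minimality and maximality refer to inclusion.

The \emph{private neighbors} of a vertex $x\in D$ are the elements of
\[
P(D,x):=\{z\in V\mid N[z]\cap D=\{x\}\}.
\]
We call $x\in D$ \emph{isolated in $D$} if it has no neighbor in $D$, that is, if
$x\in P(D,x)$. When $D$ is a dominating set, $P(D,x)$ is exactly the set of
vertices that $D\setminus\{x\}$ fails to dominate. This gives the usual test for
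minimality.

\begin{fact}\label{fact:min}
A dominating set $D$ is minimal if and only if $P(D,x)\neq\emptyset$ for every
$x\in D$.
\end{fact}

An independent set is maximal exactly when it is dominating. Hence the maximal
independent sets are the minimal dominating sets that are independent.

\subsection{Elimination Orderings of Chordal Graphs}

From now on $G$ is \emph{chordal}: it has no induced cycle of length four or
more. The following classical result is the only one that we use without proof.

\begin{property}[\cite{FG65,RTL76}]\label{prop:order}
One can compute in time $O(n+m)$ an ordering $v_1<\dots<v_n$ of $V$ such that,
for every vertex $v$, the set
\[
K(v):=\{x\in N[v]\mid x\le v\}
\]
is a clique.
\end{property}

Such an ordering is the reverse of a \emph{perfect elimination ordering}. We fix
one, let $N^+(v):=N[v]\setminus K(v)$ be the set of neighbors of $v$ larger than
$v$, and let $V_i:=\{v_1,\dots,v_i\}$ for $0\le i\le n$.

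For $U\subseteq V$, the \emph{greedy set} $\Gr(U)$ is obtained by scanning $U$ in
increasing order and keeping each vertex none of whose neighbors has been kept so
far. This takes time $O(n+m)$. Each vertex of $U$ is kept or has a smaller
neighbor that is kept, so we have the following.

\begin{fact}\label{fact:greedy}
The set $\Gr(U)$ is independent and meets $K(y)$ for every $y\in U$. In
particular, it dominates $U$.
\end{fact}

\section{When Flipping Preserves Minimality}\label{sec:flip}

Let $D$ be a minimal dominating set that is not independent. Its \emph{pivot} is
the largest vertex $u\in D$ that is not isolated in $D$, and we define
\[
\Flip(D):=(D\setminus\{u\})\cup \Gr(P(D,u)).
\]
The choice of $u$ matters. In the path $1,2,\dots,8$ with its natural ordering,
take $D=\{2,3,6,7\}$. Replacing $3$ by its private neighbor $4$ leaves $6$ with
no private neighbor, whereas replacing the pivot $7$ by $8$ keeps the set
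minimal.

\begin{lem}[Flipping the Pivot]\label{lem:flip}
Let $D$ be a minimal dominating set with pivot $u$, and let $D^*:=\Flip(D)$. Then
\begin{enumerate}
\item $D=(D^*\setminus N^+(u))\cup\{u\}$,
\item every vertex of $D^*$ that is not isolated in $D^*$ is smaller than $u$,
\item $D^*$ is a minimal dominating set.
\end{enumerate}
\end{lem}

\begin{proof}
Let $X:=\Gr(P(D,u))$.

(1) By the choice of $u$, it has a neighbor $w$ in $D$, and
$D\cap N^+(u)=\emptyset$. So $w$ lies in the clique $K(u)$ and dominates all of
it. Therefore $X\subseteq P(D,u)\subseteq N^+(u)$, and
$D^*\setminus N^+(u)=D\setminus\{u\}$.

(2) The set $X$ is independent, and its vertices have no neighbor in
$D\setminus\{u\}$ since they are private neighbors of $u$. So any two adjacent
vertices of $D^*$ belong to $D\setminus\{u\}$, and they are smaller than $u$ by
the choice of $u$.

(3) The set $X$ dominates $P(D,u)$ and $D\setminus\{u\}$ dominates all other
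vertices, so $D^*$ is a dominating set. By Fact~\ref{fact:min} it remains to find
a private neighbor for each $y\in D^*$. If $y$ is isolated in $D^*$, then $y$
itself is one. Otherwise $y\in D$ and $y<u$, as we have just seen. Take any
$z\in P(D,y)$, and suppose that some $x\in X$ dominates $z$. Since
$x\in N^+(u)$, we have $y<u<x$.
\begin{itemize}
\item If $z\le x$, then $u$ and $z$ both lie in the clique $K(x)$. So $u$
dominates $z$, which contradicts $z\in P(D,y)$.
\item If $z>x$, then $y$ and $x$ both lie in the clique $K(z)$. So $y$ dominates
$x$, which contradicts $x\in P(D,u)$.
\end{itemize}
Hence no vertex of $X$ dominates $z$, and $z\in P(D^*,y)$.
\end{proof}

\section{The Algorithm}\label{sec:algo}

The algorithm makes two passes over $v_1,\dots,v_n$, with at most two choices at
each vertex. The first pass builds a maximal independent set, and the second one
undoes flips. We begin with the second.

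\subsection{Enumeration of Minimal Dominating Sets}

For $0\le i\le n$, let $\cD_i$ be the family of minimal dominating sets whose
non-isolated vertices all lie in $V_i$. Thus $\cD_0$ consists of the maximal
independent sets, $\cD_n$ consists of all minimal dominating sets, and
$\cD_{i+1}$ is the disjoint union of $\cD_i$ and the family of minimal dominating
sets with pivot $v_{i+1}$.

\begin{framed}
\begin{small}
\begin{tabbing}
{\bf Algorithm} {\sf EnumDominating}$(D,i)$, \ where $D\in\cD_i$\\
1. {\bf if} $i=n$ {\bf then} {\bf output} $D$ and {\bf return}\\
2. {\bf call} {\sf EnumDominating}$(D,i+1)$\\
3. $D':=(D\setminus N^+(v_{i+1}))\cup\{v_{i+1}\}$\\
4. {\bf if} $D'$ is a minimal dominating set with pivot $v_{i+1}$ and
$\Flip(D')=D$\\
\hspace*{2.5em}{\bf then call} {\sf EnumDominating}$(D',i+1)$
\end{tabbing}
\end{small}
\end{framed}

\begin{lem}\label{lem:enum}
If {\sf EnumDominating}$(I,0)$ is called once for each maximal independent set
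$I$, then the outputs are exactly the minimal dominating sets, without
repetitions.
\end{lem}

\begin{proof}
We show by induction on $i$ that the calls with second argument $i$ consist of
exactly one call for each member of $\cD_i$. The case $i=0$ is the hypothesis,
and the case $i=n$ is the conclusion. Assume the claim for some $i<n$. Then
Line~2 makes one call with second argument $i+1$ for each member of $\cD_i$.
Line~4 makes calls only on minimal dominating sets $D'$ with pivot $v_{i+1}$, and
such a set can come only from the call on $(\Flip(D'),i)$. That call occurs
exactly once, because $\Flip(D')\in\cD_i$ by Lemma~\ref{lem:flip}(2) and~(3). It
constructs $D'$ in Line~3 by Lemma~\ref{lem:flip}(1), and so it makes the call on
$(D',i+1)$.
\end{proof}

\subsection{Enumeration of Maximal Independent Sets}

Maximal independent sets can be listed with polynomial delay and polynomial space
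in every graph~\cite{TIAS77}; see also~\cite{Leung84} for chordal graphs. To keep
the proof self-contained, we check that plain backtracking suffices here. Call
$S\subseteq V_i$ \emph{$i$-extendable} if $S=I\cap V_i$ for some maximal
independent set $I$.

\begin{lem}[Greedy Extension]\label{lem:ext}
Let $S\subseteq V_i$ and $U:=V\setminus(V_i\cup N[S])$. Then $S$ is
$i$-extendable if and only if $J:=S\cup\Gr(U)$ is a maximal independent set.
\end{lem}

\begin{proof}
The condition is sufficient since $J\cap V_i=S$. Conversely, let $S=I\cap V_i$
for a maximal independent set $I$. Then $J$ is independent and dominates
$N[S]\cup U$. Any other vertex $z$ lies in $V_i\setminus N[S]$, so it is
dominated by some $y\in I\setminus S\subseteq U$. As $y\notin V_i$, we have
$z<y$. Thus $z$ lies in the clique $K(y)$, which meets $\Gr(U)$ by
Fact~\ref{fact:greedy}. So $J$ dominates $z$ as well.
\end{proof}

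\begin{framed}
\begin{small}
\begin{tabbing}
{\bf Algorithm} {\sf EnumIndependent}$(S,i)$, \ where $S$ is $i$-extendable\\
1. {\bf if} $i=n$ {\bf then call} {\sf EnumDominating}$(S,0)$ and {\bf return}\\
2. {\bf for} each $S'\in\{S,\ S\cup\{v_{i+1}\}\}$ {\bf do}\\
3. \hspace*{1em}{\bf if} $S'$ is $(i+1)$-extendable {\bf then call}
{\sf EnumIndependent}$(S',i+1)$
\end{tabbing}
\end{small}
\end{framed}

It remains to put the two passes together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute the ordering of Property~\ref{prop:order} and call
{\sf EnumIndependent}$(\emptyset,0)$. The sets that reach $i=n$ in this procedure
are the maximal independent sets, and each such set $I$ is reached exactly once,
through the calls on $(I\cap V_i,i)$. By Lemma~\ref{lem:enum}, the algorithm
enumerates the minimal dominating sets.

Each call takes time $O(n+m)$, not counting the calls it makes. Indeed, for any
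set $D$, one scan of the adjacency lists gives the numbers $|N[z]\cap D|$ for all
$z\in V$. A second scan gives all private neighbors, tells whether $D$ is
independent, dominating or minimal, and finds the pivot. By Lemma~\ref{lem:ext}
and the definition of $\Flip$, a call needs only a constant number of such scans
and of greedy sets.

The recursion tree has depth $2n+1$, and each of its leaves outputs a solution.
For when $i<n$, {\sf EnumIndependent} makes at least one call because $S$ is
$i$-extendable, and {\sf EnumDominating} makes the call of Line~2. So only $O(n)$
calls are started or resumed before the first output, between two consecutive
outputs, or after the last one. The delay is therefore $O(n(n+m))$.

Finally, it is enough to store the current set and $O(1)$ words for each pending
call, because a caller can recover its own set from the one it passed on, as
$S=S'\setminus\{v_{i+1}\}$ or $D=\Flip(D')$. This costs $O(n+m)$ more time per
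call, and the total space is $O(n+m)$.
\end{proof}

\section{Conclusion}

In a chordal graph, flipping the pivot of a minimal dominating set gives another
minimal dominating set, and the pivot is all one needs to undo the flip. This is
enough to obtain the theorem of~\cite{KLMNU15}, with delay $O(n(n+m))$ and linear
space. Can the delay be reduced to $O(n+m)$, as it is for split graphs and
$P_7$-free chordal graphs~\cite{KLMN14,DN19}?

The procedure {\sf EnumDominating} uses chordality only through
Lemma~\ref{lem:flip}, and maximal independent sets can be listed efficiently in
all graphs. Which other graph classes admit a vertex ordering for which the
conclusions of that lemma hold?

\begin{thebibliography}{99}

\bibitem{AF96}
D.~Avis and K.~Fukuda.
Reverse search for enumeration.
\emph{Discrete Appl. Math.} 65 (1996), 21--46.

\bibitem{BDMN20}
M.~Bonamy, O.~Defrain, P.~Micek and L.~Nourine.
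Enumerating minimal dominating sets in the (in)comparability graphs of bounded
dimension posets.
arXiv:2004.07214, 2020.

\bibitem{CDG25}
E.~Castelo, O.~Defrain and G.~C.~M. Gomes.
Enumerating minimal dominating sets and variants in chordal bipartite graphs.
In \emph{WADS 2025}, LIPIcs 349, article 15. arXiv:2502.14611.

\bibitem{DN19}
O.~Defrain and L.~Nourine.
Neighborhood inclusions for minimal dominating sets enumeration: linear and
polynomial delay algorithms in $P_7$-free and $P_8$-free chordal graphs.
In \emph{ISAAC 2019}, LIPIcs 149, article 63. arXiv:1805.02412.

\bibitem{FK96}
M.~L. Fredman and L.~Khachiyan.
On the complexity of dualization of monotone disjunctive normal forms.
\emph{J. Algorithms} 21 (1996), 618--628.

\bibitem{FG65}
D.~R. Fulkerson and O.~A. Gross.
Incidence matrices and interval graphs.
\emph{Pacific J. Math.} 15 (1965), 835--855.

\bibitem{GHKV15}
P.~A. Golovach, P.~Heggernes, D.~Kratsch and Y.~Villanger.
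An incremental polynomial time algorithm to enumerate all minimal edge dominating
sets.
\emph{Algorithmica} 72 (2015), 836--859. Preliminary version: arXiv:1208.5345.

\bibitem{KLMN14}
M.~M. Kant\'e, V.~Limouzy, A.~Mary and L.~Nourine.
On the enumeration of minimal dominating sets and related notions.
\emph{SIAM J. Discrete Math.} 28 (2014), 1916--1929.

\bibitem{KLMNU15}
M.~M. Kant\'e, V.~Limouzy, A.~Mary, L.~Nourine and T.~Uno.
A polynomial delay algorithm for enumerating minimal dominating sets in chordal
graphs.
arXiv:1407.2036, 2014. Also in \emph{WG 2015}.

\bibitem{KKW26}
Y.~Kobayashi, K.~Kurita and K.~Wasa.
An ETH-based quasipolynomial lower bound for Dualization.
arXiv:2610.11473, 2026.

\bibitem{Leung84}
J.~Y.-T. Leung.
Fast algorithms for generating all maximal independent sets of interval,
circular-arc and chordal graphs.
\emph{J. Algorithms} 5 (1984), 22--35.

\bibitem{RTL76}
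D.~J. Rose, R.~E. Tarjan and G.~S. Lueker.
Algorithmic aspects of vertex elimination on graphs.
\emph{SIAM J. Comput.} 5 (1976), 266--283.

\bibitem{TIAS77}
S.~Tsukiyama, M.~Ide, H.~Ariyoshi and I.~Shirakawa.
A new algorithm for generating all the maximal independent sets.
\emph{SIAM J. Comput.} 6 (1977), 505--517.

\end{thebibliography}

\end{document}
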